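\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\So}{{\sf S}^1_2}
\newcommand{\PA}{{\sf PA}}
\newcommand{\EA}{{\sf EA}}
\newcommand{\Q}{{\sf Q}}
\newcommand{\Con}{{\sf Con}}
\newcommand{\IS}[1]{\mathrm I\Sigma_{#1}}
\newcommand{\apr}{{\vartriangle}}
\newcommand{\aco}{{\triangledown}}
\newcommand{\mut}{\bowtie}
\newcommand{\wint}{\trianglerighteq}
\newcommand{\nwint}{\ntrianglerighteq}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\sv}{\v{S}vejdar}

\title[Suprema of interpretability degrees]{Suprema of Interpretability Degrees\\
{\footnotesize \v{S}vejdar's Problem and Weakest Pro-interpreters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

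\begin{document}

\begin{abstract}
The finite extensions of a theory, ordered by interpretability, always have infima. In 1978, \sv\ raised the question whether they have suprema. The answer is known to be positive for essentially reflexive theories and for finitely axiomatised sequential theories.

We show that the answer is negative in general. There is a finitely axiomatised counterexample, which can be chosen to contain ${\sf ACA}_0$. For every $n$, there is also a true, recursively enumerable counterexample that extends $\IS n$ in the language of arithmetic.

On the positive side, suprema exist for every recursively enumerable sequential theory with axioms of bounded complexity, for example Primitive Recursive Arithmetic. If more-dimensional interpretations are allowed, they also exist for Robinson Arithmetic.

A supremum can be viewed as a weakest pro-interpreter, in the sense of Friedman and Visser.
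\end{abstract}

\maketitle

\section{Introduction}
Is there a cheapest way to obtain the interpretation power of two sentences at once? Fix a theory $T$, and put $A$ below $B$ when $T+B$ interprets $T+A$. The resulting structure of degrees is called $V_T$. It always has infima, and these are given by disjunction. Conjunction does not give suprema: a sentence and its negation may both have the lowest degree.

The structure $V_T$ was introduced by \sv\ \cite{Sv78}. He proved that it is a distributive lattice when $T$ is essentially reflexive, like \PA\ or {\sf ZF}. See also Lindstr\"om's book \cite{Li97}. \sv\ left open whether suprema exist for other theories containing arithmetic, such as the finitely axiomatised ones. Visser \cite{Vi14} gave a partial answer: they exist if $T$ is finitely axiomatised and sequential. As far as we know, this is where the problem has stood.

We show that neither of Visser's two hypotheses suffices alone, and that the first can be weakened considerably.
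\begin{itemize}
\item There is a finitely axiomatised $T$ containing arithmetic for which $V_T$ is not a lattice (Theorem~\ref{finite}). This answers \sv's question in the negative.
\item For every $n\geq 1$, there is a true RE extension $T$ of $\IS n$, in the language of arithmetic, for which $V_T$ is not a lattice (Theorem~\ref{sequential}). By \sv's theorem, $\IS n$ cannot be replaced by \PA\ here.
\item If $T$ is RE and sequential, and its axioms have bounded complexity, then $V_T$ is a lattice (Theorem~\ref{positive}).
\end{itemize}
We also show that $V_{\Q}$ is a lattice for more-dimensional interpretations (Theorem~\ref{robinson}).

A related idea, which we use in Lemma~\ref{nolimit}, is due to Friedman \cite{Fr21} and was developed by Visser \cite{Vi21}. It is to study, for a given target theory, the collection of all sentences that allow a base theory to interpret the target, and to look for a weakest one.

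\begin{remark}
The two counterexamples do not depend on the notion of interpretation. Their upper bounds are witnessed by one-dimensional, parameter-free interpretations. Their non-interpretability claims hold even for local, piecewise, more-dimensional interpretations with parameters.
\end{remark}

\subsection{A Guide for the Reader}
Section~\ref{ideas} explains the ideas, and no proof depends on it. Sections~\ref{restricted}--\ref{fincounter} can be read independently of each other, after Section~\ref{basics}. Our notation, and the results that we take from the literature, are collected in Appendix~\ref{imported}.

\section{The Ideas behind the Proofs}\label{ideas}

\subsection{Suprema as Interpreters}
Following \cite{Vi21}, a sentence $C$ is a \emph{pro-interpreter} of a theory $X$ over $T$ if $T+C$ interprets $X$. It is an \emph{interpreter} if, in addition, it follows over $T$ from every pro-interpreter of $X$. The theory $T$ is \emph{Friedman-reflexive} if every finitely axiomatised theory has an interpreter over it. Friedman's example is \PA, where the interpreter of $X$ is $\Con(X)$.

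A supremum of $A$ and $B$ in $V_T$ is a weakest common pro-interpreter of $T+A$ and $T+B$. The difference from Friedman's notion is that weakness is now measured by interpretability.

This difference matters. No consistent RE sequential theory with axioms of bounded complexity is Friedman-reflexive \cite[Section 10.3]{Vi21}. The obstacle is that a consistency statement can be asserted on shorter and shorter cuts. We will see that the obstacle disappears modulo interpretability, since a single Rosser-style sentence then lies below all these assertions.

\subsection{How Suprema Fail}
In both counterexamples, $T$ has infinitely many cases, numbered by $k$. In case $k$ it can interpret both $T+A$ and $T+B$, by interpretations that get more complicated as $k$ grows. It also pays a \emph{toll}: it satisfies a $\Pi^0_1$-sentence $\pi_k$. The tolls are independent, so finitely many cases never account for all the upper bounds.

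By compactness, there is also a limit case. The real task is to prevent the limit from supplying a least upper bound.

In the sequential example, the limit is Friedman-reflexive and refutes the conjunction of two relevant interpreters. So no consistent extension of it is an upper bound.

In the finitely axiomatised example, case $k$ contains a second number system, unrelated to the first. This system can be read only by following paths of length $k$, and it vanishes in the limit. The limit must therefore do with one number system what case $k$ does with two, and that is strictly more expensive.

\section{Basics}\label{basics}

\subsection{Definitions}
All theories are RE and have finite signature. We write $U\rhd V$ when $U$ interprets $V$, and $U\mut V$ for mutual interpretability. A sentence $D$ is an \emph{upper bound} of $A$ and $B$ over $T$ if $(T+D)\rhd(T+A)$ and $(T+D)\rhd(T+B)$.

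To prove non-interpretability, we use a very liberal notion. A \emph{structure} interprets a finitely axiomatised theory $X$ if it defines a model of $X$ by a translation that may be piecewise and more-dimensional, and may use parameters. We write $U\wint X$ if every model of $U$ interprets $X$.

\subsection{Two Lemmas}
For each translation $\tau$, there is a sentence $[\tau,X]$ saying that $\tau$ defines a model of $X$ for some choice of parameters.

\begin{lemma}\label{compact}
Let $X_0,X_1,\dots$ be finitely axiomatised, with $X_m\vdash X_{m+1}$ for all $m$. Suppose that every countable model of $U$ interprets some $X_m$. Then, for some $m$, the theory $U$ proves a finite disjunction of sentences $[\tau,X_m]$. In particular, $U\wint X_m$.
\end{lemma}

\begin{proof}
The theory $U$ plus all the sentences $\neg[\tau,X_m]$ has no countable model. Apply compactness, and take the largest $m$ that occurs.
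\end{proof}

Applying the lemma to a constant sequence, we see that $\wint$ is an RE relation between finitely axiomatised theories. We also see that, if $U$ interprets $V$, even locally, and $V\wint X$, then $U\wint X$.

The next lemma provides the tolls. It is a variant of Kripke's construction of a flexible formula \cite{Kr62}.

\begin{lemma}\label{tolls}
Let $(G_j,N_j)_{j\in\omega}$ be a computable sequence, where $G_j$ is a consistent, finitely axiomatised theory and $N_j$ interprets $\So$ in $G_j$. There is a $\Pi^0_1$-formula $\pi(x)$ with the following properties, where $\pi_i:=\pi(\num i)$.
\begin{enumerate}[a.]
\item Every $\pi_i$ is true.
\item For all $j$ and all disjoint finite sets $I,H\subseteq\omega$,
\[ G_j+\{\pi_i^{N_j}\mid i\in I\}\;\nwint\;\So+\bigvee_{i\in H}\pi_i.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We define a machine $e$ by the Recursion Theorem. Let $\pi(x)$ say that $e$ does not halt with a set containing $x$ as output. The machine searches for a counterexample $(j,I,H)$ to (b). This is possible because $\wint$ is RE. If it finds one, it outputs $H$.

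Suppose that $e$ halts. Then $\So$ refutes $\pi_i$ for $i\in H$, and proves $\pi_i$ for $i\notin H$. So the theory on the left in (b) is equivalent to $G_j$, and the theory on the right is inconsistent. But a model of $G_j$ cannot interpret an inconsistent theory. Hence $e$ does not halt, which gives both (a) and (b).
\end{proof}

\section{Restricted Sequential Theories}\label{restricted}
In this section, $T$ is RE, sequential and \emph{restricted}: the complexity of its axioms is bounded by some $r$. We fix an interpretation $N$ of $\So$ in $T$, and we suppress it in the notation.

\subsection{A Normal Form}
Let $F$ be a finitely axiomatised sequential sub-theory of $T$ in which $N$ interprets $\So$. Let $\theta(x)$ say that every axiom of $T$ enumerated by a computation with code at most $x$ satisfies the partial truth predicate ${\sf True}_r$. By Theorem~\ref{reflection}(a), the theory $T$ is equivalent to $F+\{\theta(\num k)\mid k\in\omega\}$. Moreover,
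\[F\vdash (x\leq y\wedge\theta(y))\to\theta(x).\]
We write $\apr$ for restricted provability from $F$, and $\aco$ for $\neg\apr\neg$.

\begin{lemma}\label{profile}
For every $T$-sentence $A$, we have
$(T+A)\mut(\So+\{\aco(\theta(\num k)\wedge A)\mid k\in\omega\})$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{reflection}(b) to the formula $\neg(\theta(x)\wedge A)$. We obtain a single cut on which $T+A$ proves all the sentences $\aco(\theta(\num k)\wedge A)$. The converse is Theorem~\ref{existence}(b).
\end{proof}

\subsection{Realising a Sequence of Consistency Statements}
The following lemma says which sequences of $\Pi^0_1$-sentences we can match by one sentence over $T$. Self-reference is used for the same purpose in the special cases treated in \cite{Sv78} and \cite{Vi14}. What we add is that the Rosser comparison counts a witness only when the axioms up to its level are true.

\begin{lemma}\label{realise}
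Let $\sigma(x):=\exists w\,\sigma_0(w,x)$, where $\sigma_0$ is bounded and implies $x\leq w$. Suppose that \EA\ proves:
\begin{enumerate}[i.]
\item $\apr\neg\theta(\dot k)\to\sigma(k)$,
\item $(\apr(\theta(\dot k)\to\theta(\dot m))\wedge\sigma(m))\to\sigma(k)$.
\end{enumerate}
Then there is a $T$-sentence $C$ with $(T+C)\mut(\So+\{\neg\sigma(\num k)\mid k\in\omega\})$.
\end{lemma}

\begin{proof}
By the Fixed Point Lemma, choose $C$ such that $F$ proves
\[ C\leftrightarrow\forall w,m\,\bigl((\sigma_0(w,m)\wedge\theta(m))\to\exists q\leq w\,\exists k\,({\sf ref}(q,k)\wedge\theta(k))\bigr).\]
Here ${\sf ref}(q,k)$ says that $k\leq q$ and that $q$ is a proof witnessing $\apr\neg(\theta(\dot k)\wedge C)$.

\emph{We first interpret the arithmetical theory in $T+C$.} Let $J$ be the cut that Theorem~\ref{reflection}(b) provides for $\neg(\theta(x)\wedge C)$. Fix $m\in\omega$, and reason in $T+C$. Suppose that $\sigma_0(w,\num m)$, with $w\in J$. Since $\theta(\num m)$ holds, $C$ gives $k\leq q\leq w$ with ${\sf ref}(q,k)$ and $\theta(k)$. Both $q$ and $k$ lie in $J$. So reflection gives $\neg(\theta(k)\wedge C)$, a contradiction. Thus $T+C$ proves $\neg\sigma(\num m)$ on $J$, and $J$ does not depend on $m$.

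\emph{For the converse,} we show that
\[(\dag)\qquad \EA\vdash\forall k\,\bigl(\apr\neg(\theta(\dot k)\wedge C)\to\sigma(k)\bigr).\]
Reason in \EA, using Theorem~\ref{elementary}(a,b) throughout. Suppose that ${\sf ref}(q,k)$. Let $Z$ be the set of all $m$ such that $\sigma_0(w,m)$ for some $w<q$. This is a bounded set with a bounded definition.

Suppose that $Z$ is empty. The theory $F$ proves that ${\sf ref}(q,k)$, $\theta(k)$ and $Z=\emptyset$ together imply $C$. Indeed, every $w$ to which $C$ applies is then at least $q$. The first and third of these hypotheses are true bounded statements, so they are $\apr$-provable. Hence $\apr(\theta(\dot k)\to C)$. Combining this with the proof $q$, we get $\apr\neg\theta(\dot k)$. By (i), we have $\sigma(k)$.

Otherwise, let $m$ be the least element of $Z$. The theory $F$ proves that ${\sf ref}(q,k)$, $\theta(k)$, $\neg C$ and `$m$ is a lower bound of $Z$' together imply $\theta(m)$. Indeed, a counterexample $(w,m')$ to $C$ must have $w<q$. So $m'\in Z$, and $\theta(m')$ implies $\theta(m)$. The two bounded hypotheses are again true, so $\apr((\theta(\dot k)\wedge\neg C)\to\theta(\dot m))$. Combining this with $q$, we get $\apr(\theta(\dot k)\to\theta(\dot m))$. Since $\sigma(m)$ holds, (ii) gives $\sigma(k)$. This proves (\dag).

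By (\dag) and Theorem~\ref{elementary}(c), there is a single cut on which $\So+\{\neg\sigma(\num k)\mid k\in\omega\}$ proves all the sentences $\aco(\theta(\num k)\wedge C)$. By Lemma~\ref{profile}, this theory interprets $T+C$.
\end{proof}

\subsection{Suprema}
\begin{theorem}\label{positive}
Let $T$ be RE, sequential and restricted. For all $T$-sentences $A$ and $B$, there is a $T$-sentence $C$ such that, for every sequential theory $W$,
\[W\rhd(T+C)\quad\text{iff}\quad W\rhd(T+A)\ \text{ and }\ W\rhd(T+B).\]
In particular, $V_T$ is a lattice.
\end{theorem}

\begin{proof}
Let $\sigma(k)$ be $\apr\neg(\theta(\dot k)\wedge A)\vee\apr\neg(\theta(\dot k)\wedge B)$. Conditions (i) and (ii) of Lemma~\ref{realise} hold by Theorem~\ref{elementary}(a). Let $C$ be the sentence that the lemma provides. By Lemma~\ref{profile}, the theory $T+C$ interprets both $T+A$ and $T+B$.

Suppose that a sequential $W$ interprets both. By Lemma~\ref{profile}, it has one interpretation of $\So$ that satisfies all the sentences $\aco(\theta(\num k)\wedge A)$. It has another that satisfies all the sentences $\aco(\theta(\num k)\wedge B)$. These sentences are $\Pi^0_1$, so all of them hold on the common cut given by Theorem~\ref{pudlak}(a). Hence $W$ interprets $\So+\{\neg\sigma(\num k)\mid k\in\omega\}$, and so $W\rhd(T+C)$.

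The last claim follows, since finite extensions of $T$ are sequential.
\end{proof}

The theorem applies to {\sf PRA}, formulated in the language of arithmetic. More generally, it applies to every extension of \EA\ by an RE set of $\Sigma^0_n$-sentences, for fixed $n$. The finitely axiomatised case is the theorem of \cite{Vi14}.

The same lemma shows that restricted sequential theories are Friedman-reflexive modulo interpretability.

\begin{corollary}
Let $T$ be RE, sequential and restricted, and let $X$ be finitely axiomatised. Then $X$ has a pro-interpreter over $T$ of least degree in $V_T$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{realise} to $\sigma(k):=(\apr\neg\theta(\dot k)\vee\apr_X\bot)$, with the witness taken to be at least $k$. The resulting $C$ is a pro-interpreter, by Theorem~\ref{existence}(c). Suppose that $(T+D)\rhd X$. By the same theorem, $T+D$ proves $\aco_X\top$ on a cut. It also proves all the sentences $\aco\theta(\num k)$ on a cut. Intersecting these cuts, we find $(T+D)\rhd(T+C)$.
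\end{proof}

\section{Robinson Arithmetic}
The theory \Q\ is not sequential, but it has suprema for a different reason. Its models can store an arbitrary structure among the fixed points of the successor function. The freedom offered by these points is familiar from \cite{Vi17}, and the following observation may be known to specialists. In this section, interpretations are piecewise and more-dimensional.

\begin{theorem}\label{robinson}
Every finitely axiomatised $X$ with $X\rhd\Q$ is mutually interpretable with a finite extension of \Q. Hence $V_{\Q}$ is a lattice.
\end{theorem}

\begin{proof}
By the usual coding of structures as graphs \cite[Section 5.5]{Ho93}, we may assume that $X$ has just one relation $R$, which is binary and irreflexive. Let $C$ say that $\{x\mid{\sf S}x=x\}$, with the relation $x\neq y\wedge x+y=x$, is a model of $X$. Clearly $(\Q+C)\rhd X$.

Conversely, $X$ interprets $\So$. We take the disjoint union of these numbers and the domain of $X$. Let $n$ range over the former, and let $g,h$ range over the latter. On the numbers we keep the usual operations. We put
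\[{\sf S}g=g,\qquad g+n=n+g=g,\qquad g\cdot 0=0,\qquad g\cdot{\sf S}n=n\cdot g=g\cdot h=g.\]
Finally, $g+h$ is $g$ if $Rgh$, and $h$ otherwise. The recursion equations for addition hold because every sum involving some $g$ is fixed by ${\sf S}$. Those for multiplication reduce to $0+g=g$, $g+n=g$ and $g+g=g$. The other axioms of \Q\ are immediate, and so is $C$.

To get the supremum of $A$ and $B$, let $X$ be the disjoint sum of $\Q+A$ and $\Q+B$.
\end{proof}

\section{A Sequential Counterexample}
\begin{theorem}\label{sequential}
For every $n\geq1$, there is a true RE theory $T\supseteq\IS n$ in the language of arithmetic such that $V_T$ is not a lattice.
\end{theorem}

\subsection{The Theory}
We use Kripke's machine $d$ \cite{Kr62}. Let $\delta_j$ say that $d$ halts with output $j$. The machine searches for a \PA-proof of a sentence $\neg\delta_j$, and outputs $j$ if it finds one. If it halted, \PA\ would be inconsistent. So $d$ does not halt, and each theory $\PA+\delta_j$ is consistent. We write $U_0:=\PA+\delta_0$ and $U_1:=\PA+\delta_1$.

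Let $\gamma_0$ say that $d$ does not halt. For $k\geq1$, let $\gamma_k:=\delta_{k+1}$. The sentences $\delta_0,\delta_1,\gamma_0,\gamma_1,\dots$ are pairwise incompatible over $\IS1$.

The theory $\IS{n+k}+\gamma_k$ is consistent, finitely axiomatised and sequential. By Theorem~\ref{sound}, we can effectively find a $\Sigma^0_1$-sound cut $J_k$ for it. The sentence $\Con(U_0)\wedge\Con(U_1)$ is a true $\Pi^0_1$-sentence, so the theory
\[G_k:=\IS{n+k}+\gamma_k+(\Con(U_0)\wedge\Con(U_1))^{J_k}\]
is consistent. Let $\pi$ be the formula given by Lemma~\ref{tolls} for the sequence $(G_k,J_k)$.

The theory $T$ has the following axioms, for every $k\in\omega$:
\begin{itemize}
\item $\bigwedge_{i<k}\neg\gamma_i\to\IS{n+k}$, where $\IS{n+k}$ is written as a single sentence;
\item $\gamma_k\to(\Con(U_0)\wedge\Con(U_1)\wedge\pi_k)^{J_k}$.
\end{itemize}
This theory is RE, and it extends $\IS n$ by the case $k=0$. It is true, since the only true $\gamma_k$ is $\gamma_0$, and $J_0$ contains every natural number. From the axioms we read off that:
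\begin{enumerate}[a.]
\item $T+\delta_i$ is equivalent to $U_i$, for $i=0,1$;
\item $T+\gamma_k$ is equivalent to $G_k+\pi_k^{J_k}$;
\item $T+\{\neg\gamma_k\mid k\in\omega\}$ extends \PA\ and proves that $d$ halts.
\end{enumerate}

\subsection{The Upper Bounds}
By (a), (b) and Theorem~\ref{existence}(a), every $\gamma_k$ is an upper bound of $\delta_0$ and $\delta_1$. The next lemma says that there are essentially no others. Its proof uses the observation of \cite[Theorem 5.2]{Vi21}: a theory that refutes an interpreter has no consistent extension that interprets the target.

\begin{lemma}\label{nolimit}
If $D$ is an upper bound of $\delta_0$ and $\delta_1$, then $T+D\vdash\gamma_0\vee\dots\vee\gamma_m$ for some $m$.
\end{lemma}

\begin{proof}
Suppose not. By compactness, $T+D$ has a model $\mathcal M$ in which every $\gamma_k$ fails. By (c), $\mathcal M$ is a model of \PA\ in which $d$ halts. Choose $i\in\{0,1\}$ different from the output of $d$ in $\mathcal M$. By formalised $\Sigma^0_1$-completeness, $\mathcal M$ satisfies $\neg\Con(\IS1+\delta_i)$. By Theorem~\ref{friedman}, it does not interpret $\IS1+\delta_i$. This contradicts $(T+D)\rhd(T+\delta_i)$.
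\end{proof}

\begin{proof}[Proof of Theorem~\ref{sequential}]
Let $D$ be any upper bound of $\delta_0$ and $\delta_1$, and let $m$ be as in Lemma~\ref{nolimit}. Put $X:=\So+(\pi_0\vee\dots\vee\pi_m)$. By (b), we have $(T+D)\wint X$. By (b) and Lemma~\ref{tolls}, we have $(T+\gamma_{m+1})\nwint X$. So the upper bound $\gamma_{m+1}$ is not above $D$. Hence there is no least upper bound.
\end{proof}

\begin{remark}
Each of the theories in (a) and (b) is either essentially reflexive, or finitely axiomatised and sequential. So each of them has suprema, by \cite{Sv78} and \cite{Vi14}. The failure comes from the way in which they are put together.
\end{remark}

\section{A Finitely Axiomatised Counterexample}\label{fincounter}
Let $S$ be a consistent, finitely axiomatised, sequential theory. We assume that it comes with a one-dimensional, identity-preserving interpretation $N$ of $\So$. Examples are $\IS1$ and ${\sf ACA}_0$.

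\begin{theorem}\label{finite}
There is a finitely axiomatised theory $T$, containing $S$ on a definable domain and mutually interpretable with $S$, such that $V_T$ is not a lattice.
\end{theorem}

Let $\pi$ be the formula given by Lemma~\ref{tolls} for the constant sequence $(S,N)$. For finite $I$, we write $S_I$ for $S+\{\pi_i^N\mid i\in I\}$.

\subsection{The Theory}
The domain of $T$ is divided by unary predicates into three sorts ${\sf M}$, ${\sf O}$ and ${\sf G}$. The \emph{main sort} ${\sf M}$ is a model of $S$, and a constant $c$ names one of its numbers. We call the interval $[0,c]$ the \emph{ruler}.

If $c=0$, then ${\sf O}$, ${\sf G}$ and all the relations introduced below are empty. If $c>0$, we demand the following. Functions are represented by their graphs, and each relation holds only where indicated.
\begin{enumerate}[{\sf T}1.]
\item The main sort satisfies $\pi^N(c+1)$.
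\item A function $h$ maps ${\sf G}$ onto the ruler. A relation $\prec$ orders each fibre ${\sf G}_i:=h^{-1}(i)$ densely and without endpoints.
\item For each $i<c$, a function $s$ maps ${\sf G}_i$ order-isomorphically onto ${\sf G}_{i+1}$.
\item The sort ${\sf O}$ is a dense linear order without endpoints. A function $p$ is an isomorphism from ${\sf O}^3$, ordered lexicographically, onto ${\sf G}_0$.
\item There are three subsets $P_0,P_1,P_2$ of ${\sf G}_c$. Each of the eight cells into which they divide ${\sf G}_c$ is dense in ${\sf G}_c$.
\end{enumerate}
This is a finite list of axioms. The case $c=0$ shows that $S\rhd T$. We put
\[A:=(c=0\wedge\pi_0^N),\qquad B:=(c=0\wedge\pi_1^N).\]
Apart from idle symbols, $T+A$ is $S_{\{0\}}$ and $T+B$ is $S_{\{1\}}$.

The point of the design is that one end of the ruler knows that its fibre consists of triples, while only the other end knows the sets $P_t$.\footnote{Passing information along long chains is a standard device in the construction of finitely axiomatised theories; see \cite{Pe97}. We use no results from that theory.}

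We will need a supply of dense orders. In any model of $\So$, let $L$ be the dyadic rationals. Suppose that $z\in L$ has denominator $2^j$ in lowest terms. For $t<3$, put $(x,y,z)$ in $P^\circ_t$ if binary digit number $t$ of $j$ is $1$. Each residue of $j$ modulo $8$ occurs densely in $L$. So the eight cells of the $P^\circ_t$ are dense in every line $\{x\}\times\{y\}\times L$, and hence in the lexicographic order $L^3$.

\subsection{Short Rulers}
\begin{lemma}\label{short}
For every $k\geq1$, there is an upper bound $C_k$ of $A$ and $B$ with the following property. If $\mathcal M_1\models S_{\{0,k+1\}}$ and $\mathcal M_2\models S_{\{1\}}$, then the disjoint union of $\mathcal M_1$ and $\mathcal M_2$ interprets $T+C_k$.
\end{lemma}

\begin{proof}
Let $Y:=\So+\aco_{S_{\{1\}}}\top$, formulated with just the graphs of addition and multiplication. By Theorem~\ref{existence}(c), we have $Y\mut S_{\{1\}}$.

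Define a translation $\tau_k$ as follows, where $s^k$ is the $k$-fold iterate of $s$.
\begin{itemize}
\item The domain consists of the $x\in{\sf O}$ with $s^kp(x,x,x)\in P_0$.
\item The graph of addition is given by $s^kp(x,y,z)\in P_1$.
\item The graph of multiplication is given by $s^kp(x,y,z)\in P_2$.
\end{itemize}
Let $C_k$ say that $c=\num k$, that $\pi_0^N$ holds, and that $\tau_k$ defines a model of $Y$. Then $T+C_k$ interprets $T+A$ on its main sort. It interprets $T+B$ because it interprets $Y$.

Now let $\mathcal M_1$ and $\mathcal M_2$ be given. We take $\mathcal M_1$ as the main sort and put $c:=k$. Then {\sf T}1 and $\pi_0^N$ hold. The structure $\mathcal M_2$ interprets a model $K$ of $Y$. Let $L\supseteq K$ be its dyadic rationals. We take ${\sf O}:=L$, and we let ${\sf G}_0,\dots,{\sf G}_k$ be copies of $L^3$. The maps $p$ and $s$ are the identifications of the copies.

We obtain the $P_t$ from the $P^\circ_t$ by two changes. First, we put $(x,x,x)$ in $P_0$ precisely when $x\in K$. Secondly, on $K^3$ we let $P_1$ and $P_2$ be the graphs of addition and multiplication of $K$. In each line $\{x\}\times\{y\}\times L$, these changes affect only points whose last coordinate lies in $K\cup\{x\}$. That set is nowhere dense in $L$, so {\sf T}5 still holds. The translation $\tau_k$ now defines $K$, so $C_k$ holds.
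\end{proof}

\subsection{Long Rulers}
\begin{lemma}\label{long}
Let $\mathcal M$ be a countable model of $T$ in which $c$ is nonstandard. Then $\mathcal M$ is isomorphic to a structure that is interpretable in its main sort, with $c$ as a parameter.
\end{lemma}

\begin{proof}
Let $L$ be the dyadic rationals of the main sort. We define a structure $\mathcal M'$ with the same main sort and the same $c$. We put
\[{\sf O}':=L,\qquad {\sf G}':=[0,c]\times L^3,\qquad P'_t:=\{c\}\times P^\circ_t,\]
\[h'(i,v):=i,\qquad s'(i,v):=(i+1,v),\qquad p'(v):=(0,v).\]
The fibres are ordered lexicographically. Clearly $\mathcal M'$ is interpretable in the main sort.

Divide the ruler into \emph{blocks}, where two points lie in the same block if their distance is standard. Since $c$ is nonstandard, $0$ and $c$ lie in different blocks. We choose one point $i$ in each block, and an order isomorphism from ${\sf G}_i$ onto ${\sf G}'_i$, as follows. All the orders involved are countable, dense and without endpoints.
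\begin{itemize}
\item In the block of $0$, we take $i=0$. We choose an order isomorphism from ${\sf O}$ onto $L$. Through $p$ and $p'$, it induces one from ${\sf G}_0$ onto ${\sf G}'_0$.
\item In the block of $c$, we take $i=c$. We choose an order isomorphism that maps each $P_t$ onto $P'_t$. It exists by back and forth, since all eight cells are dense on both sides.
\item In every other block, we choose the point and the order isomorphism arbitrarily.
\end{itemize}
Each of these maps extends uniquely to the fibres over its block so as to commute with $s$ and $s'$. No relation of $\mathcal M$ connects fibres over different blocks. So these maps, together with the chosen map on ${\sf O}$ and the identity on the main sort, form an isomorphism from $\mathcal M$ onto $\mathcal M'$.
\end{proof}

\subsection{There Is No Least Upper Bound}
For $m\geq1$, put
\[X_m:=\So+\bigl((\pi_0\wedge\pi_1)\vee\pi_2\vee\dots\vee\pi_m\bigr).\]
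These theories are finitely axiomatised and sequential, and $X_m\vdash X_{m+1}$.

\begin{lemma}\label{cost}
If $D$ is an upper bound of $A$ and $B$, then $(T+D)\wint X_m$ for some $m\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{compact}, it suffices to show that every countable model $\mathcal M$ of $T+D$ interprets some $X_m$.

If $c$ is standard and positive, then the numbers of $\mathcal M$ satisfy $X_{c+1}$, by {\sf T}1.

Otherwise, the main sort interprets a copy of $\mathcal M$. This is trivial if $c=0$, and it is Lemma~\ref{long} if $c$ is nonstandard. Since $D$ is an upper bound, the main sort therefore interprets both $\So+\pi_0$ and $\So+\pi_1$. The main sort is sequential. By Theorem~\ref{pudlak}(a), the two number systems have a common definable cut. This cut satisfies $\pi_0\wedge\pi_1$, so $\mathcal M$ interprets $X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
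Let $D$ be any upper bound of $A$ and $B$, and let $m$ be as in Lemma~\ref{cost}. We show that the upper bound $C_m$ is not above $D$.

The theory $X_m$ proves $\pi_1\vee\pi_2\vee\dots\vee\pi_m$. By Lemma~\ref{tolls}, some model $\mathcal M_1$ of $S_{\{0,m+1\}}$ does not interpret $X_m$. The theory $X_m$ also proves $\pi_0\vee\pi_2\vee\dots\vee\pi_m$. By the same lemma, some model $\mathcal M_2$ of $S_{\{1\}}$ does not interpret $X_m$.

By Theorem~\ref{pudlak}(b), the disjoint union of $\mathcal M_1$ and $\mathcal M_2$ does not interpret $X_m$ either. By Lemma~\ref{short}, it does interpret $T+C_m$. Hence $(T+C_m)\nwint X_m$. Since $(T+D)\wint X_m$, the theory $T+C_m$ does not interpret $T+D$.
\end{proof}

\section{Concluding Remarks}

\subsection{What Is Settled}
Containing arithmetic does not guarantee suprema, even for finitely axiomatised theories. Neither does sequentiality, even for true arithmetical theories. Sequentiality together with a bound on the complexity of the axioms does guarantee them.

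Theorem~\ref{finite} also shows that having suprema is not invariant under mutual interpretability. There $V_S$ is a lattice and $V_T$ is not, although $S\mut T$.

\subsection{What Remains}
We have not characterised the theories $T$ for which $V_T$ is a lattice. Bounded quantifiers count towards our measure of complexity, so Theorem~\ref{positive} does not apply to the usual axioms of bounded induction without exponentiation.

\begin{question}
Is $V_T$ a lattice for $T=\mathrm I\Delta_0$ or $T=\mathrm I\Delta_0+\Omega_1$?
\end{question}

\begin{question}
Does $V_{\Q}$ remain a lattice if only one-dimensional interpretations are allowed?
\end{question}

\appendix
\section{Notation and Imported Results}\label{imported}
General references are \cite{HP93} and \cite{Vi19}. We formulate $\So$ as a finitely axiomatised theory in the language of arithmetic. We write \EA\ for $\mathrm I\Delta_0+{\sf exp}$. Interpretations may translate identity by a congruence.

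A theory is \emph{sequential} if it defines, on its whole domain, a membership relation with an empty set and adjunction. Such a theory interprets $\So$, and every extension of $\So$ in its own language is sequential. A \emph{cut} is a definable initial segment of a number system that is closed under successor, addition, multiplication and $\omega_1$. A cut interprets $\So$, and $\Pi^0_1$-sentences pass down to it.

The \emph{complexity} of a formula is its depth of quantifier alternations. Numerals are efficient and add only a constant to the complexity. For finitely axiomatised $F$, the formula $\apr_F\psi$ says that $\psi$ has a proof from $F$ in which no formula is more complex than $F\to\psi$. We write $\aco_F$ for $\neg\apr_F\neg$. A dot over a variable indicates that its numeral is substituted.

The first part of the next theorem is from \cite{Pu85}. The second is the connectedness of sequential theories; see \cite{Pu83,St89,MPS90}.

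\begin{theorem}[Pudl\'ak]\label{pudlak}\
\begin{enumerate}[a.]
\item In a sequential theory, or in a model of one with parameters allowed, any two interpretations of $\So$ have definably isomorphic cuts.
\item Let $X$ be finitely axiomatised and sequential. If the disjoint union of two structures interprets $X$, then one of the two structures does.
\end{enumerate}
\end{theorem}

In the next three theorems, $F$ is a finitely axiomatised sequential theory with a fixed interpretation of $\So$. The variables $x,y,\vec x$ range over its numbers. For the first two theorems, see \cite{Pu85,Vi19,WP87}.

\begin{theorem}\label{reflection}\
\begin{enumerate}[a.]
\item For every $r$, there is a formula ${\sf True}_r$ for which $F$ proves the Tarski biconditionals for all sentences of complexity at most $r$.
\item For every formula $\psi(x)$, there is a cut $J$ such that $F\vdash\forall x\in J\,((\apr_F\psi(\dot x))^J\to\psi(x))$.
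\end{enumerate}
\end{theorem}

Part (a) of the next theorem holds because cuts of fixed complexity can be eliminated from proofs in \EA. Part (c) is due to Wilkie and Paris.

\begin{theorem}\label{elementary}\
\begin{enumerate}[a.]
\item If $F\vdash\forall\vec x\,(\bigwedge_{i<n}\psi_i(\vec x)\to\psi(\vec x))$, then $\EA\vdash\bigwedge_{i<n}\apr_F\psi_i(\dot{\vec x})\to\apr_F\psi(\dot{\vec x})$.
\item For every $\Sigma^0_1$-formula $\sigma$, we have $\EA\vdash\sigma(\vec x)\to\apr_F\sigma(\dot{\vec x})$.
\item Let $\sigma$ and $\sigma'$ be $\Sigma^0_1$-formulas with $\EA\vdash\forall x\,(\sigma'(x)\to\sigma(x))$. Then there is an $\So$-cut $J$ such that $\So\vdash\forall x\in J\,(\sigma'(x)^J\to\sigma(x))$.
\end{enumerate}
\end{theorem}

The following are forms of the Interpretation Existence Lemma \cite{Vi18}. In (b), the Henkin construction for restricted provability is applied to Feferman's axiom set, which consists of the axioms that are consistent together with their predecessors. For (c), see also \cite[Section 10.1]{Vi21}.

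\begin{theorem}\label{existence}\
\begin{enumerate}[a.]
\item If $U$ has a p-time axiom set, then $(\So+\Con(U))\rhd U$.
\item Suppose that $F\vdash(x\leq y\wedge\psi(y))\to\psi(x)$. Then $\So+\{\aco_F\psi(\num k)\mid k\in\omega\}$ interprets $F+\{\psi(\num k)\mid k\in\omega\}$.
\item If $X$ is finitely axiomatised, then $(\So+\aco_X\top)\rhd X$. A sequential theory that interprets $X$ proves $\aco_X\top$ on a cut.
\end{enumerate}
\end{theorem}

The next theorem goes back to Friedman and Kraj\'{\i}\v{c}ek. We use the effective form stated in \cite[Theorem A.2]{Vi21}, which comes from \cite{Vi19}.

\begin{theorem}\label{sound}
From a consistent, finitely axiomatised, sequential theory $F$, a witness of its sequentiality and an interpretation of $\So$ in it, one can effectively find a cut $J$ that is \emph{$\Sigma^0_1$-sound}. This means that every $\Sigma^0_1$-sentence $\sigma$ with $F\vdash\sigma^J$ is true.
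\end{theorem}

Finally, we use Friedman's identification of the interpreters over \PA\ \cite{Fr21}, in its form for models. See \cite[Theorems 4.1 and 5.1]{Vi21}. The proof there uses only essential reflexiveness and the fact that an interpretation yields relative consistency, so it covers parameters.

\begin{theorem}[Friedman]\label{friedman}
A model of \PA\ interprets a finitely axiomatised theory $X$ if and only if it satisfies $\Con(X)$.
\end{theorem}

\end{document}
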